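\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\G{\mathbb G}\def\C{\mathscr C}\def\L{\mathscr L}\def\d{\mathrm d}
\def\e{\mathrm e}\def\vv{\varepsilon}\def\br{\mathbf r}
\def\tm{t_{\rm mix}}\def\<{\langle}\def\>{\rangle}

\title{\bf Mixing Times for Fokker--Planck Equations on Path Space
and the Arithmetic of Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixing time of the Fokker--Planck equation on path space is estimated, as a
function of the delays, for the bistable path-distribution dependent SDE
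$$\d X(t)=\Big\{h-X(t)+\sum_{j=1}^k p_j\,g(X(t-r_j))+\psi(\L_{X_t})\Big\}\d t+\vv\,\d W(t).$$
Here $g$ is a steep sigmoid, $\psi$ is a weak interaction, $\vv>0$ is small but
fixed, and the delays are of order $r\to\infty$. A sharp threshold for mixing in
time $O(r\log r)$ for all delays is given by the half-space depth of the memory
kernel. Beyond this threshold the mixing time depends on Diophantine properties
of the delays. For two delays of equal weight, $g=\tanh(\beta\,\cdot)$, $\psi=0$
and $0<|h|<3-2\sqrt2$, it is proved that
$$\log\frac{\tm}{r}\asymp \log\log r+\min_{n\in\Z^2\setminus\{0\}}
\big(|n_1|+|n_2|+|n_1r_1+n_2r_2|\big).$$
Thus $\tm$ is of order $r\log r$ when $r_1/r_2$ is a fixed rational number, and
equals $\exp(r^{1/2+o(1)})$ for almost every ratio.
\end{abstract}

\section{Introduction}

This paper is concerned with the way in which memory determines the speed of
convergence of Fokker--Planck equations on path space. To describe the problem, we
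begin with the path-distribution dependent SDE
\begin{equation}\label{E0}
\d X(t)=b(X_t,\L_{X_t})\,\d t+\sigma(X_t,\L_{X_t})\,\d W(t),
\end{equation}
where $X_t=X(t+\cdot)|_{[-r,0]}$ is the segment of the solution and $\L_{X_t}$ is
its law. Huang, R\"ockner and Wang \cite{HRW} identified $\mu_t=\L_{X_t}$ as the
unique martingale solution of a nonlinear Fokker--Planck--Kolmogorov equation
(FPKE). Under a dissipativity condition they proved exponential contraction in
Wasserstein distance, and for non-degenerate noise without memory they
transferred it to entropy and total variation. The rate is explicit in $r$. For
additive noise, however, their condition makes the noiseless equation contractive,
so it excludes models with two stable states.

Without dissipativity, the ergodicity of distribution-free equations is well
understood for each fixed memory, see \cite{Sch,HMS,BS} and references within.
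These results do not identify the dependence of the rate on the memory. For bounded
feedback and additive noise, a coupling by change of measure over one memory length
bounds the mixing time by $\e^{Cr}$. To our knowledge, the true order has not been
determined for any bistable delay SDE with fixed noise and long delays.

In physics, a long delay is commonly regarded as a space dimension \cite{AGLM,GP},
and delays of different orders of magnitude as several dimensions, see the survey
\cite{YG}. Directed percolation transitions were observed in delayed systems in
\cite{DHK,FGMG}. In \cite{DHK}, a discrete recursion with two coprime delays is
rearranged into a local system with one space dimension, and the critical behavior
found there does not depend on the shorter delay. On the other hand, resonances
between delays are known to affect the synchronization of chaotic networks
\cite{EHKK}.

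We study the standard scalar equation with sigmoidal positive feedback and $k$
delays of the same order $r$. Its mixing time turns out not to be determined, even
roughly, by $r$ and the Lipschitz and ellipticity constants. We find the threshold
for rapid mixing with arbitrary delays. For two delays we also compute
$\log(\tm/r)$ up to constant factors beyond the threshold. The answer is a
Diophantine function of the delays, from which one can read off the irrationality
exponent of their ratio.

The reason is geometric. The field $(n,s)\mapsto X(s+n_1r_1+\dots+n_kr_k)$ obeys a
local rule on $\Z^k\times\R$ which does not involve the delays. They enter only
through the period lattice of the field. If droplets of the favored phase grow,
the system mixes rapidly. If the rule erodes finite droplets of both phases, the
noise has to produce a droplet that winds around a period, and the cost is at least
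proportional to the length of the shortest period.

Several tools come from cellular automata. The stability of eroders is due to Toom
\cite{Toom}, and Lemma \ref{LT}(1) is a form of his contour estimate; see
\cite{BeS,Gacs,SST} for other forms and for finite systems. That two phases can
remain stable under a bias was emphasized by Bennett and Grinstein \cite{BG}.
Half-space conditions for threshold growth go back to Gravner and Griffeath
\cite{GG}. The main additional work lies in the matching upper bound, which has to
be uniform in the length and in the direction of the shortest period.

Section 2 contains the framework and the main results, and reduces them to the
later sections. Section 3 gives the contour estimates. Lower and upper bounds are
derived in Sections 4 and 5 respectively, and the geometric condition needed for
the upper bounds is verified in Section 6.

\section{Mixing times for measures on path space}

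We fix $k\ge1$, weights $p_1,\dots,p_k>0$ with sum $1$, a bias $h\in(-1,1)$ and
$\theta_0\in(0,1]$. The delays $\br=(r_1,\dots,r_k)$ always satisfy
\begin{equation}\label{CD}
\theta_0r\le r_j\le r:=\max_i r_i,\qquad 1\le j\le k.
\end{equation}
Let $\C=C([-r,0];\R)$, and let $\mathscr P_2^\C$ be the set of probability measures
on $\C$ with finite second moment. We consider
\begin{equation}\label{E}
\d X(t)=b(X_t,\L_{X_t})\,\d t+\vv\,\d W(t),\qquad
b(\xi,\mu):=h-\xi(0)+\sum_{j=1}^kp_j\,g(\xi(-r_j))+\psi(\mu),
\end{equation}
with $\vv\in(0,1]$. The associated FPKE is
\begin{equation}\label{FP}
\partial_t\mu(t)=L^*_{\mu_t}\mu_t,\qquad
(L_\mu f)(\xi):=\frac{\vv^2}2f''(\xi(0))+b(\xi,\mu)f'(\xi(0)),
\end{equation}
where $\mu(t)$ is the law of $\xi(0)$ under $\mu_t$. The assumptions involve a small
constant $\eta>0$.

\begin{enumerate}
\item[$(H1)$] (Steep feedback) $g\in C^1(\R;[-1,1])$ has bounded derivative, and
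$$|g(x)-{\rm sgn}\,x|\le\eta,\qquad |g'(x)|\le\eta\qquad\text{for }|x|\ge\eta.$$
\item[$(H2)$] (Weak interaction) $\psi:\mathscr P_2^\C\to[-\eta,\eta]$, and for
square integrable $\C$-valued random variables $\xi,\zeta$,
$$|\psi(\L_\xi)-\psi(\L_\zeta)|\le\eta\sup_{u\in[-r,0]}\E|\xi(u)-\zeta(u)|.$$
\end{enumerate}
The next condition is used only to show that a logarithmic factor is sharp.
\begin{enumerate}
\item[$(H3)$] (Strict monotonicity) $\psi=0$, and $g'(x)\ge L^{-1}\e^{-L|x|}$ on
$\R$ for some $L>0$.
\end{enumerate}
All three hold for $g(x)=\tanh(\beta x)$ and $\psi=0$ when $\beta$ is large.

Since $b$ is Lipschitz, \cite[Theorems 2.1 and 3.1]{HRW} show that \eqref{E} is
well posed and that $P_t^*\mu_0:=\L_{X_t}$ is the unique martingale solution of
\eqref{FP} starting from $\mu_0\in\mathscr P_2^\C$. With
$\|\mu-\nu\|_{var}=\sup_A|\mu(A)-\nu(A)|$, define
$$\tm:=\inf\Big\{t\ge0:\ \sup_{s\ge t}\ \sup_{\mu_0,\nu_0}
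\|P_s^*\mu_0-P_s^*\nu_0\|_{var}\le\frac14\Big\},$$
where $\mu_0,\nu_0$ range over the laws carried by $\{\|\xi\|_\infty\le3\}$.

Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. The \emph{memory kernel} is the
probability measure $\gamma$ on $\R^k\times\R$ given by
$$\gamma(\{e_j\}\times\d u)=p_j\e^{-u}\,\d u,\qquad u>0.$$
It does not depend on the delays, and is carried by the hyperplane
$H=\{(x,s):\sum_jx_j=1\}$. Its half-space depth \cite{Tukey} is
$$\delta(a):=\inf\{\gamma(\ell\ge0):\ \ell\text{ linear},\ \ell(a)=0\},\quad a\in H,
\qquad \delta_p:=\sup_{a\in H}\delta(a).$$
By Lemma \ref{LD}, $\delta_p=1/2$ for $k=1$, $\delta_p<1/2$ for $k\ge2$, and
$\delta_{(1/2,1/2)}=\sqrt2-1$. Finally, put
$$\vartheta:=\frac{1-|h|}2,\qquad
D(\br):=\min_{n\in\Z^k\setminus\{0\}}\big(|n|_1+|n\cdot\br|\big).$$
Dirichlet's theorem gives $D(\br)\le Cr^{1/k}$ for $r\ge1$.

In the following results the parameters are chosen in this order. First
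$\eta=\eta(p,h,\theta_0)>0$ is small. Then $g$ is any function satisfying $(H1)$,
and $\vv$ is any number in $(0,\vv_0]$, where $\vv_0=\vv_0(p,h,\theta_0,g)>0$. The
estimates hold for all $\br$ satisfying \eqref{CD} with $r\ge r_*$. The positive
constants $c,C,r_*$ depend only on $p,h,\theta_0,g,\vv$.

\begin{thm}\label{T1} Assume $(H1)$--$(H2)$.
\begin{enumerate}
\item[$(1)$] If $\vartheta<\delta_p$, then $\tm\le Cr\log r$.
\item[$(2)$] If $\vartheta>\delta_p$, then $\tm\ge c\,r\,\e^{cD(\br)}$.
\item[$(3)$] If $h\ne0$ and all $r_j$ are integer multiples of $r/q$ for some
positive integer $q\le r^{1/3}$, then $\tm\le\e^{Cq}\,r\log r$.
\item[$(4)$] If $(H3)$ holds, then $\tm\ge c\,r\log r$.
\end{enumerate}
\end{thm}

By the Borel--Cantelli lemma, $D(\br)\ge r^{1/k-o(1)}$ as $r\to\infty$ for almost
every fixed choice of the ratios of the delays. So $|h|=1-2\delta_p$ is the exact
threshold between rapid mixing for all delays and super-polynomially slow mixing
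for almost all delays. For two delays, the bound in (2) is sharp up to the
constant in the exponent and a logarithmic factor.

\begin{thm}\label{T2} Assume $(H1)$--$(H2)$. Let $k=2$ and
$\delta_p<\vartheta<\min\{p_1,p_2\}$; for equal weights this means
$0<|h|<3-2\sqrt2$. If $\psi=0$, then
\begin{equation}\label{TS}
c\,r\,\e^{cD(\br)}\le\tm\le \e^{CD(\br)}\,r\log r.
\end{equation}
For general $\psi$, \eqref{TS} holds whenever $D(\br)\le c\sqrt r$. Under $(H3)$,
$$c\big(D(\br)+\log\log r\big)\le\log\frac\tm r\le C\big(D(\br)+\log\log r\big).$$
\end{thm}

Recall that the irrationality exponent $\omega(\theta)\in[2,\infty]$ of an irrational
number $\theta$ is the supremum of all $\omega$ such that
$\|q\theta\|:={\rm dist}(q\theta,\Z)\le q^{1-\omega}$ for infinitely many integers
$q\ge1$.

\begin{cor}\label{C3} In the situation of Theorem \ref{T2}, assume $(H3)$. Let
$\br=(\theta r,r)$ with $\theta\in[\theta_0,1]$ fixed, and let $r\to\infty$.
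\begin{enumerate}
\item[$(1)$] If $\theta$ is rational, then $\tm\asymp r\log r$.
\item[$(2)$] If $\theta$ is irrational, then
$$\liminf_{r\to\infty}\frac{\log\log\tm}{\log r}=\frac1{\omega(\theta)},\qquad
\limsup_{r\to\infty}\frac{\log\log\tm}{\log r}=\frac12.$$
\item[$(3)$] If $\inf_{q\ge1} q\|q\theta\|>0$, then $\log\tm\asymp\sqrt r$.
\end{enumerate}
In particular, $\tm$ is bounded by a polynomial in $r$ if and only if $\theta$ is
rational.
\end{cor}

\paragraph{Remark 2.1.} The function $g$ and the noise level $\vv$ in Corollary
\ref{C3} are the same for all $\theta$. The slow convergence in Theorem \ref{T1}(2)
is already seen in the sign of $X(t)$, so it also occurs in Wasserstein distance and
for the marginals $\mu(t)$. Moreover, it does not need steepness. Since
$\delta_p\le\max_jp_j$, Theorem \ref{TL} gives the same lower bound for every
nondecreasing Lipschitz $g:\R\to[-1,1]$ with $h+g(b_-)<b_-<b_+<h+g(b_+)$ for some
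$b_\pm$, as soon as $\max_jp_j$ and the interaction are small.

\paragraph{Remark 2.2.} We do not treat the borderline $\vartheta=\delta_p$, upper
bounds for $h=0$, or the exact order in the slow regime for $k\ge3$. For $\psi\ne0$
the upper bounds concern $\tm$ as defined above, and we make no claim on the
uniqueness of stationary solutions.

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T2} and Corollary \ref{C3}]
Replacing $X$ by $-X$, we may assume $h\ge0$.

Assertions (1) and (3) of Theorem \ref{T1} follow from Theorem \ref{TU}(1) with
Proposition \ref{PF}(1) and (2) respectively. Assertion (4) is Proposition
\ref{PL}. For (2), take $3\eta<2(\vartheta-\delta_p)$. Then $(H1)$ implies
\eqref{BI} with $b_\pm=\pm\eta$, so Theorem \ref{TL} gives $\tm\ge r\e^{cD(\br)}$ if
$D(\br)\ge D_0$. If $D(\br)<D_0$ we use $\tm\ge r$, which holds because $X_t$ contains
a part of $X_0$ for $t<r$.

For Theorem \ref{T2}, take the frame of Proposition \ref{PF}(3). It has
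$Q\le CD(\br)$ and $P\ge cr/D(\br)$. If $D(\br)\le c'\sqrt r$ with $c'$ small, then
Theorem \ref{TU}(1) gives the upper bound. Otherwise, for $\psi=0$, Theorem
\ref{TU}(2) gives $\tm\le\e^{CD(\br)}r^3\le\e^{C'D(\br)}$. The remaining assertions
follow from Theorem \ref{T1}(2) and (4).

Corollary \ref{C3}(1) follows from Theorem \ref{T1}(3) and (4). For (2) and (3),
note that
$$\log\tm\asymp D(\br)+\log r,\qquad D(\br)\asymp\min_{q\ge1}\big(q+r\|q\theta\|\big).$$
If $\|q\theta\|\ge cq^{1-\omega}$ for all $q$, then $D(\br)\ge c'r^{1/\omega}$. If
$\|q\theta\|\le q^{1-\omega}$, then $D(\br)\le Cr^{1/\omega}$ at $r=q^\omega$.
Together with $D(\br)\le C\sqrt r$, this proves (3) and the formula for the lower
limit. If $q_n$ is the denominator of a convergent of $\theta$, then
$\|q\theta\|>1/(2q_n)$ for $1\le q<q_n$. Hence $D(\br)\ge c\sqrt r$ at $r=q_n^2$,
which gives the upper limit.
\end{proof}

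\section{Contour estimates}

We collect three lemmas which do not involve the delays. The first one shows that
large values of the noise are sparse.

\begin{lem}\label{LN} Let $\tau\in(0,1]$ and $I_m=[m\tau,(m+1)\tau)$. There are random
variables $\bar N_m$, $m\ge0$, and a constant $C_\tau$ such that
$$\Big|\int_a^t\e^{u-t}\,\d W(u)\Big|\le\bar N_m,\qquad t\in I_m,\ 0\le a\le t,$$
and $\P(\bar N_m\ge x\text{ for all }m\in A)\le(C_\tau\e^{-x})^{|A|}$ for all $x>0$
and all finite sets $A$.
\end{lem}

\begin{proof} Let $N_m$ be the oscillation of $W$ on $I_m$; these variables are
i.i.d. Integrating by parts on each interval gives the first assertion with
$\bar N_m=\e\sum_{i=0}^m\e^{-i\tau}N_{m-i}$. We have
$\sum_{m\in A}\bar N_m=\sum_lc_lN_l$, where $0\le c_l\le c_*:=\e/(1-\e^{-\tau})$ and
$\sum_lc_l\le c_*|A|$. By independence and Jensen's inequality,
$\E\exp\sum_{m\in A}\bar N_m\le(\E\e^{c_*N_0})^{|A|}$. Now apply Markov's inequality.
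\end{proof}

\begin{lem}\label{LG} Consider a graph with degrees at most $\Delta$.
\begin{enumerate}
\item[$(1)$] A given vertex lies in at most $\Delta^{2n}$ connected sets of size $n$.
\item[$(2)$] A finite connected set $T$ with $|T|\ge n$ can be partitioned into
connected sets with sizes in $[n,(\Delta+1)n]$. Hence, if $|T\cap F|\ge\alpha|T|$
for some set $F$, then one of the pieces $T'$ satisfies $|T'\cap F|\ge\alpha|T'|$.
\end{enumerate}
\end{lem}

\begin{proof} For (1), traverse a spanning tree by a walk with $2(n-1)$ steps. For
(2), root a spanning tree. Cut off a vertex together with all its descendants,
choosing such a subtree minimal among those with at least $n$ vertices. It has at
most $1+\Delta(n-1)$ vertices. Repeat until fewer than $n$ vertices remain, and add
these to the last piece.
\end{proof}

Next, let $V$ be a finite linearly ordered set and $\sigma\ge2$. Suppose that each
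$v\in V$ either is a \emph{leaf} or has \emph{parents} $v^1,\dots,v^\sigma<v$, not
necessarily distinct. Join every vertex to its parents, and let $N(T)$ be the number
of leaves in $T\subset V$. Part (1) below is essentially Toom's estimate, for which we
give a short inductive proof. Part (2) is a version with initial data.

\begin{lem}\label{LT} Let $f_1,\dots,f_\sigma:V\to\R$ satisfy $\sum_if_i=0$ and, for
every non-leaf $v$,
$$f_i(v^i)\ge f_i(v)+1,\qquad |f_i(v^l)-f_i(v)|\le K_0,\qquad 1\le i,l\le\sigma.$$
\begin{enumerate}
\item[$(1)$] Let $B=\sigma K_0+1$. If $w_1,\dots,w_\sigma$ lie in one component of
$V$, then they lie in a connected set $T$ with
\begin{equation}\label{TO}
|T|+\sum_if_i(w_i)\le(B+1)N(T)-B.
\end{equation}
\item[$(2)$] Let $\sigma=2$ and $f_1=-f_2=\chi$, with $\chi(v^1)=\chi(v)+1$ and
$\chi(v^2)=\chi(v)-1$. Suppose that some leaves, all with $|\chi|\ge3$, are declared
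\emph{initial}, and let $N'(T)$ count the other leaves in $T$. Then for every
$w\in V$ there is a connected set $T$ with one of the following properties:
\begin{enumerate}
\item[{\rm(a)}] $w\in T$ and $|T|\le4N'(T)$;
\item[{\rm(b)}] $T$ contains $w$ and an initial leaf, and $|T|\le4N'(T)+|\chi(w)|$;
\item[{\rm(c)}] $T$ contains initial leaves $y,y'$ with $\chi(y)>0>\chi(y')$, and
$|T|\le4N'(T)$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof} (1) We use induction on $|V|$. Let $v$ be the last vertex. We may
assume that it lies in the component of the $w_i$. If $v$ is a leaf, it is isolated
and $T=\{v\}$ works. Otherwise put $w_i'=v^i$ if $w_i=v$, and $w_i'=w_i$ if not. Each
replacement increases $\sum_if_i(w_i)$ by at least $1$. Let $V_1,\dots,V_b$ be the
components of $V\setminus\{v\}$ which contain some $w_i'$.

If $b=1$, apply the induction hypothesis to $(w'_i)$, and add $v$ to the resulting
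set if a replacement was made. If $b\ge2$, choose a parent $u_a\in V_a$ of $v$ for
each $a$. Put $w_i^a=w_i'$ if $w_i'\in V_a$, and $w_i^a=u_a$ otherwise. Since
$\sum_if_i(v)=0$,
$$\sum_{a=1}^b\sum_if_i(w_i^a)\ge\sum_if_i(w_i)-\sigma K_0(b-1).$$
The induction hypothesis gives sets $T_a\subset V_a$ for the tuples $(w_i^a)_i$.
They contain $u_a$, so $T=\{v\}\cup\bigcup_aT_a$ is connected, and
$$|T|+\sum_if_i(w_i)\le1+(B+1)N(T)-bB+(B-1)(b-1)\le(B+1)N(T)-B.$$

(2) Here $K_0=1$ and $B=3$. We claim that if the component of $w$ contains an initial
leaf, then there is a connected set $T$ containing $w$ and an initial leaf $y$ with
\begin{equation}\label{OS}
|T|+\chi(y)-\chi(w)\le4N'(T)+1.
\end{equation}
Again use induction, and assume that the last vertex $v$ is in the component of $w$.
If $v$ is a leaf, take $T=\{v\}$. Otherwise let $w'=v^2$ if $w=v$, and $w'=w$ if not.
If the component $V_1$ of $w'$ in $V\setminus\{v\}$ contains an initial leaf, apply
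the induction hypothesis to $w'$, and add $v$ if $w=v$. If it does not, then $v$ has
one parent $u_1\in V_1$, and its other parent $u_2$ lies in a component with an
initial leaf. By (1) for the pair $(u_1,w')$ and by induction for $u_2$, we find
$T_1,T_2$ and $y\in T_2$ with
$$|T_1|+\chi(u_1)-\chi(w')\le4N'(T_1)-3,\qquad |T_2|+\chi(y)-\chi(u_2)\le4N'(T_2)+1.$$
Since $|\chi(u_1)-\chi(u_2)|=2$, the set $T=T_1\cup T_2\cup\{v\}$ satisfies
\eqref{OS}. By symmetry the claim also holds with $-\chi$ in place of $\chi$.

If the component of $w$ has no initial leaf, (1) gives (a). If it has initial leaves
of only one sign, the claim gives (b). Otherwise let $v$ be the first vertex such that
the graph on $\{u\le v\}$ has a component with initial leaves of both signs. The two
parents of $v$ lie in different components of $\{u<v\}$, one with only positive
and one with only negative initial leaves. Apply the claim for $\chi$ to the first
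parent and for $-\chi$ to the second, and join the two sets through $v$. This gives
$|T|\le4N'(T)+5-\chi(y)+\chi(y')\le4N'(T)$, which is (c).
\end{proof}

\section{Persistence of two phases and lower bounds}

Define $\pi:\R^k\times\R\to\R$ by $\pi(x,s)=x\cdot\br+s$. A point $z\in\Z^k\times\R$
with $\pi z=t$ is called a \emph{lift} of the time $t$. For $0\le a\le t$, the solution
of \eqref{E} satisfies
\begin{equation}\label{MF}
\begin{split}
X(t)={}&\e^{a-t}X(a)+\vv\int_a^t\e^{u-t}\,\d W(u)\\
&+\int_0^{t-a}\e^{-u}\Big\{h+\sum_jp_j\,g(X(t-u-r_j))+\psi(\L_{X_{t-u}})\Big\}\d u.
\end{split}
\end{equation}
Note that $t-u-r_j=t-\pi w$ for $w=(e_j,u)$, so the feedback is averaged with respect
to $\gamma(\d w)$. The following result does not use $(H1)$.

\begin{thm}\label{TL} Let $g:\R\to[-1,1]$ be Lipschitz and assume $(H2)$. Suppose
that for some $b_-<b_+$ the numbers $g_-=\sup_{x\le b_-}g(x)$ and
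$g_+=\inf_{x\ge b_+}g(x)$ satisfy
\begin{equation}\label{BI}
h+\eta+(1-\delta_p)g_-+\delta_p<b_-,\qquad h-\eta+(1-\delta_p)g_+-\delta_p>b_+.
\end{equation}
Let $X^\pm$ solve \eqref{E} with the constant initial segments $x_\pm=h\mp\eta+g_\pm$.
There are $\vv_0,c,D_0>0$, independent of $\br$ and $\psi$, such that for
$\vv\le\vv_0$, $\theta_0r\ge2$ and $D(\br)\ge D_0$,
$$\P(X^-(t)>b_-)\le\frac18,\qquad\P(X^+(t)<b_+)\le\frac18,\qquad 0\le t\le r\e^{cD(\br)}.$$
\end{thm}

\begin{proof} By symmetry it suffices to treat $X=X^-$. Choose
$\delta'\in(\delta_p,1)$, $\alpha>0$ and $M\ge1$ with
$$x_-+(1-g_-)\delta'+3\alpha\le b_-,\qquad\e^{-M}\le\alpha.$$

(1) The set $\Xi$ of linear functionals $\ell$ with $\gamma(\ell\ge0)<\delta'$ is a
cone, and it is open by Fatou's lemma. We claim that its convex hull contains $0$.
Otherwise there is a point $a$ with $\ell(a)<0$ for all $\ell\in\Xi$. Since
$(x,s)\mapsto-\sum_jx_j$ belongs to $\Xi$, we may normalize $a$ to lie in $H$. No
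functional vanishing at $a$ belongs to $\Xi$, so $\delta(a)\ge\delta'>\delta_p$, a
contradiction. Thus there are $\ell_1,\dots,\ell_\sigma\in\Xi$ with sum zero.
Multiplying them by a large constant, we get
\begin{equation}\label{CH}
\sum_{i=1}^\sigma\ell_i=0,\qquad\gamma(\ell_i>-2)<\delta',\quad1\le i\le\sigma.
\end{equation}
We use Lemma \ref{LN} with $\tau\in(0,1]$ such that $\tau\|\ell_i\|\le1$ for all $i$.

(2) Call a time $t$ \emph{high} if $t>0$ and $X(t)>b_-$. Since $x_-<b_-$, formula
\eqref{MF} with $a=0$ gives, for $t\in I_m$,
$$X(t)\le x_-+(1-g_-)\,\gamma\{w:t-\pi w\text{ is high}\}+\vv\bar N_m.$$
So if $t$ is high and $\vv\bar N_m<\alpha$, then the set of $w=(e_j,u)$ with $u\le M$
and $t-\pi w$ high has mass greater than $\delta'$. By \eqref{CH}, for each $i$ this
set contains a point $w_i=(e_{j_i},u_i)$ with $\ell_i(w_i)\le-2$.

For each $m$ such that $I_m$ contains a high time, fix such a time $t_m$. For these
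$m$ and $n\in\Z^k$, consider the vertex $v=(n,m)$ and the lift
$z(v)=(n,t_m-n\cdot\br)$ of $t_m$. Declare $v$ a leaf if $\vv\bar N_m\ge\alpha$.
Otherwise choose the $w_i$ for $t_m$, and let $v^i=(n-e_{j_i},m_i)$, where
$t_m-\pi w_i\in I_{m_i}$. Then $(m-m_i)\tau\ge\theta_0r/2$ and
$|z(v^i)-z(v)+w_i|\le\tau$. Hence the functions $f_i=\ell_i\circ z$ satisfy the
hypotheses of Lemma \ref{LT}, with $K_0$ independent of $\br$.

Let $t\in I_{m_0}$ be high. Order the finitely many ancestors of $v_0=(0,m_0)$ by their
second coordinate, and apply \eqref{TO} to the tuple $(v_0,\dots,v_0)$. We get a
connected set $T\ni v_0$ of ancestors which is \emph{dense}, meaning here that
$\vv\bar N_m\ge\alpha$ for at least $|T|/(B+1)$ of its elements $(n,m)$.

(3) All edges used above belong to the deterministic graph on $\Z^k\times\Z$ in which
$(n,m)$ is joined to $(n-e_j,m')$ when $|(m-m')\tau-r_j|\le M+1$. Uniformly in $\br$,
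its degrees are bounded by some $\Delta$, and its balls of radius $l\ge1$ have at most
$Cl^{k+1}$ vertices. The ancestors of $v_0$ are within distance $2t/(\theta_0r)$ of
$v_0$. If a path of length $l$ joins $(n,m)$ to $(n',m)$ with $n\ne n'$, then
$|n-n'|_1\le l$ and $|(n-n')\cdot\br|\le(M+1)l$, so $D(\br)\le(M+2)l$.

Consequently, in a connected set $A$ with $|A|\le D(\br)/(M+2)$ all second coordinates
are distinct. By Lemma \ref{LN}, for small $\vv$ such a set is dense with probability
at most
$$\big(2(C_\tau\e^{-\alpha/\vv})^{1/(B+1)}\big)^{|A|}\le(20\Delta^2)^{-|A|}.$$
If $|T|>D(\br)/(M+2)$, we apply Lemma \ref{LG}(2) with
$n_0=\lfloor D(\br)/((M+2)(\Delta+1))\rfloor$ to get a dense subset to which this
estimate applies. Lemma \ref{LG}(1) now yields
$$\P(t\text{ is high})\le\sum_{n\ge1}20^{-n}+C(1+t/r)^{k+1}20^{-n_0}.$$
This is at most $1/8$ for $t\le r\e^{cD(\br)}$, if $c$ is small and $D_0$ is large.
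\end{proof}

\begin{prp}\label{PL} Assume $(H1)$ and $(H3)$. Then $\tm\ge c\,r\log r$ for large $r$.
\end{prp}

\begin{proof} Let $X^\pm$ start from the constant segments $\pm1$, with the same
noise, and put $U=X^+-X^-$. Since $g$ is increasing, \eqref{MF} gives
$U(t)\ge2\e^{-t}$ for $t\ge0$, step by step. For $t\ge1$ it gives
$$U(t)\ge\frac{p_1}{\e L}\int_0^1\big(\e^{-L|X^+|-L|X^-|}\,U\big)(t-u-r_1)\,\d u.$$
As $\E|X^\pm(s)|\le C$ for all $s$, Jensen's inequality implies
$$\E\log U(t)\ge-C+\int_0^1\E\log U(t-u-r_1)\,\d u.$$
By iteration, $\E U(t)\ge\e^{-C(1+t/r)}$.

Now shift $W$ by $\int_0^\cdot v(s)\,\d s$ with $v\in L^2$. By \eqref{MF} and Young's
inequality, the resulting change $y$ of a solution satisfies
$$\|y\|_{L^2[0,t]}\le\|g'\|_\infty\|y\|_{L^2[0,(t-\theta_0r)^+]}+\|v\|_{L^2},$$
so $\|y\|_{L^2[0,t]}\le\e^{C(1+t/r)}\|v\|_{L^2}$. For $t\ge r$, the Gaussian Poincar\'e
inequality therefore bounds the variances of $F^\pm=r^{-1}\int_{t-r}^tX^\pm(s)\,\d s$
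by $\e^{C(1+t/r)}/r$. Their means differ by at least $\e^{-C(1+t/r)}$. By Chebyshev's
inequality,
$$\|\L_{X_t^+}-\L_{X_t^-}\|_{var}\ge1-\e^{C(1+t/r)}/r,$$
and it remains to take $t=cr\log r$.
\end{proof}

\section{Nucleation and upper bounds}

From now on $h\in[0,1)$. A \emph{cell} is an interval $I_m=[m,m+1)$, identified with
$m\in\Z$. For $\emptyset\ne J\subset\{1,\dots,k\}$, let
$\G_J=\Z^J\times\R\subset\Z^k\times\R$ and $\Lambda_J=\G_J\cap\ker\pi$. The following
notion describes a tube in which the positive phase sustains itself and from which it
spreads.

\begin{defn} Let $\kappa\in(0,1)$ and $M\ge1$. A $(\kappa,M)$-\emph{frame} for $\br$
consists of a set $J$, a linear map $\Phi=(\Phi_1,\dots,\Phi_d):\R^J\times\R\to\R^d$ with
$1\le d\le k$ and $\|\Phi\|\le1$, and numbers $P,Q\ge1$, such that:
\begin{enumerate}
\item[(F1)] for every unit vector $y\in\R^d$,
$$\gamma\{w\in\G_J:\ |w|\le M,\ \<y,\Phi w\>\ge\kappa\}\ge\vartheta+\kappa;$$
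\item[(F2)] $\Phi_1(\Lambda_J)\subset P\Z$;
\item[(F3)] for every ball $O\subset\R^d$ of radius $1$ and every interval $I$ of length
$r$, the set $I\cap\pi(\G_J\cap\Phi^{-1}O)$ meets at most $Q$ cells.
\end{enumerate}
\end{defn}

Thus $Q$ measures the cost of creating a tube, and $P$ measures the room available
before it meets its own periodic copies.

\begin{thm}\label{TU} Fix $\kappa,M$, and assume $(H1)$--$(H2)$ with $\eta\le\kappa/8$.
There is $\vv_0>0$ such that for each $\vv\le\vv_0$ there are $c,C,r_*>0$ with the
following property. Let $r\ge r_*$, and let $\br$ have a $(\kappa,M)$-frame with
$P\ge r^{1/(2k)}$ and $Q\le r^{2/3}$.
\begin{enumerate}
\item[$(1)$] If $Q\le cP$, then $\tm\le\e^{CQ}\,r\log r$.
\item[$(2)$] If $\psi=0$, $d=1$, $\Phi(\Lambda_J)=P\Z$ and $P\le2r$, then
$\tm\le\e^{CQ}r^3$.
\end{enumerate}
\end{thm}

It is essential that $\vv_0$ does not depend on $Q$. In the proof, $r$ is large and all
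solutions satisfy $|X(0)|\le\e^{r/2}$. We first introduce some events which depend only
on the noise. Put
$$R=M^2/\kappa,\qquad L_0=\lceil9R/\kappa\rceil,\qquad K=3L_0.$$
Call two distinct cells $m,m'$ adjacent if $|m-m'-n\cdot\br|\le L_0M+1$ for some
$n\in\Z^k$ with $|n|_1\le L_0$. Then $|m-m'|\le Kr$, and the degrees are bounded by a
constant $\Delta$ independent of $\br$. Let
$$Z(t)=\int_{t-r}^t\e^{u-t}\,\d W(u)\quad(t\ge r),\qquad
\zeta_m=\inf_{I_m}Z\quad(m\ge r).$$
A cell $m\ge r$ is \emph{faulty} if $\vv\zeta_m<-\eta$. A cell is \emph{marked} if it is
equal or adjacent to a faulty cell. A finite connected set of cells is \emph{dense} if at
least $1/16$ of its elements are marked. A cell is \emph{covered} if it belongs to a dense
set. Any $l$ marked cells give, in one of at most $(\Delta+1)^l$ ways, at least
$l/(\Delta+1)$ faulty cells. So Lemma \ref{LN} with $\tau=1$ implies
\begin{equation}\label{PD}
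\P(A\text{ is dense})\le x_\vv^{|A|},\qquad\lim_{\vv\to0}x_\vv=0,
\end{equation}
where $x_\vv$ does not depend on $\br$. We assume $\Delta^2x_\vv\le\e^{-2}$.

Let $c_0=1/(40R(2\Delta+1))$. An interval $I\subset[0,\infty)$ is \emph{regular} if every
cell $m$ meeting $I$ satisfies $\bar N_m\le\e^{r/2}$ and belongs to no dense set of size at
least $c_0P$. Then
\begin{equation}\label{RG}
\P(I\text{ is not regular})\le(|I|+2)\big(C\exp(-\e^{r/2})+\e^{-c_0P}\big).
\end{equation}

Given $y_0\in\R^d$, define \emph{column} $i\in\Z$ as the set
$$\{z\in\G_J:\ |\Phi z-y_i|\le2R\},\qquad y_i:=y_0+(3Ri,0,\dots,0).$$
For an integer $t_0\ge(K+1)r$, let $S_n(t_0)$ be the set of cells $m\in[t_0-Kr,t_0)$ which
contain a time with a lift in some column $|i|\le n$. By (F3),
\begin{equation}\label{SN}
|S_n(t_0)|\le C_0Qn,\qquad n\ge1,
\end{equation}
where $C_0$ depends only on $k,\kappa,M$. We say that $t_0$ is \emph{seeded} if
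$\vv\zeta_m\ge2$ for all $m\in S_2(t_0)$. A dense set $A$ \emph{spoils} $t_0$ if it meets
$S_{2|A|}(t_0)$.

Finally, a time $t$ is \emph{low} for a solution $X$ if $X(t)<\eta$. The next lemma says that
after an unspoiled seed, low times occur only near clusters of faults, whatever the initial
segment was.

\begin{lem}\label{LS} Suppose that $t_0$ is seeded and not spoiled, and that
$[t_0-(K+1)r,t]$ is regular. Let $t$ have a lift in column $i_0$, with
$t-t_0\ge2|i_0|Kr$. If $t$ is low for a solution $X$, then the cell $\lfloor t\rfloor$ is
covered.
\end{lem}

\begin{proof} (1) Let $s$ lie in a cell $m\in[t_0-Kr,t]$. Regularity and \eqref{MF} with $a=0$
give $\e^{-r}|X(s-r)|\le\eta$. Since $g(x)\ge-1+(2-\eta)1_{\{x\ge\eta\}}$, formula \eqref{MF}
with $a=s-r$ yields
\begin{equation}\label{LB}
X(s)\ge-2\vartheta-3\eta+2\gamma\{w=(e_j,u):\ u\le r,\ s-\pi w\text{ is not low}\}+\vv Z(s).
\end{equation}
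In particular, the cells of $S_2(t_0)$ contain no low time. If $s$ is low and $m$ is not
faulty, then the mass in \eqref{LB} is less than $\vartheta+\kappa$. By (F1), for every unit
vector $y$ there is then a step $w=(e_j,u)\in\G_J$ with $u>0$ such that
\begin{equation}\label{ST}
|w|\le M,\qquad\<y,\Phi w\>\ge\kappa,\qquad s-\pi w\text{ is low}.
\end{equation}

(2) Let $z$ lie in column $i$, and let $\pi z$ be a low time in an unmarked cell $m\in[t_0,t]$.
Fix $i'=i\pm1$. The vector $y=\Phi z-y_{i'}$ satisfies $R\le|y|\le5R$. A step $w$ chosen by
\eqref{ST} for $y/|y|$ gives
$$|y-\Phi w|^2\le|y|^2-2\kappa|y|+M^2\le(|y|-\kappa/2)^2.$$
Replace $z$ by $z-w$, and repeat until $|y|<R$. This takes between $1$ and $L_0$ steps. All
cells visited are adjacent to $m$, so they are not faulty and \eqref{ST} remains available.
We end in column $i'$, at a lift of a low time in a cell $m'<m$ adjacent to $m$.

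(3) Take as vertices the pairs $(i,m)$ such that $I_m$ contains a low time with a lift in column
$i$, and let $\chi(i,m)=i$. A vertex is an initial leaf if $m<t_0$, and a non-initial leaf if
$m\ge t_0$ is marked. Otherwise step (2) gives it two parents, in the columns $i\pm1$. Let $V$
consist of $v_0=(i_0,\lfloor t\rfloor)$ and its ancestors, ordered by $m$. This is a finite graph
with degrees at most $2\Delta$. Its initial leaves have $m\in[t_0-Kr,t_0)$, so they have
$|\chi|\ge3$ because $t_0$ is seeded.

Let $T$ be the set given by Lemma \ref{LT}(2) for $v_0$. In case (b) we have
$|T|Kr\ge t-t_0\ge2|i_0|Kr$. So in all three cases $N'(T)\ge|T|/8$.

(4) Consider a connected set $T'\subset V$ with $|T'|\le P/(10R)$ and $N'(T')\ge|T'|/8$. If
$(i,m),(i',m)\in T'$, choose corresponding lifts $z,z'$. Since $|\pi z-\pi z'|<1$, (F2) shows that
$\Phi_1(z-z')$ is within $1$ of $P\Z$. Hence $3R(i-i')$ is within $5R$ of $P\Z$. As
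$3R|i-i'|\le3P/10$ and $P$ is large, it follows that $|i-i'|\le1$. So the projection of $T'$ to
the cells is at most two-to-one. Its image is a dense set of size at least $|T'|/2$.

If $|T|>P/(10R)$, apply Lemma \ref{LG}(2) with $n=\lfloor P/(10R(2\Delta+1))\rfloor$. We obtain a
dense set of size at least $c_0P$, contrary to regularity. Therefore $T$ itself projects onto a
dense set $A$ with $|T|\le2|A|$. In case (c), connectedness gives $0<\chi(y)\le|T|\le2|A|$, so $A$
would spoil $t_0$. Thus (a) or (b) holds, and $\lfloor t\rfloor\in A$.
\end{proof}

When $Q$ is large, a time $t_0$ is spoiled with high probability. Positive correlations show
that avoiding this costs no more, in order of magnitude, than creating the seed.

\begin{lem}\label{LA} There is $C_1=C_1(\vv)$ such that, for all $y_0$ and $t_0$, the following
event has probability at least $\rho:=\e^{-C_1Q}$: the time $t_0$ is seeded and not spoiled, and
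no dense set of size at least $c_0P$ meets $[0,r^3]$.
\end{lem}

\begin{proof} The Gaussian process $Z$ has nonnegative covariances. By Pitt's theorem \cite{Pitt},
increasing functions of finitely many of its values are nonnegatively correlated. By continuity of
$Z$, the same holds for the variables $\zeta_m$. The event in the lemma is the intersection of the
increasing events $\{\vv\zeta_m\ge2\}$ for $m\in S_2(t_0)$, and $\{A\text{ is not dense}\}$ for $A$
in a countable family $\mathcal A$ of connected sets. So its probability is at least the product of
their probabilities.

As $r\to\infty$, the restriction of $Z$ to a cell converges in law to a stationary
Ornstein--Uhlenbeck process. Hence $\P(\vv\zeta_m\ge2)\ge c(\vv)>0$ for large $r$. By \eqref{PD},
\eqref{SN} and Lemma \ref{LG}(1),
$$\sum_{A\in\mathcal A}\P(A\text{ is dense})\le\sum_{n\ge1}2C_0Qn\,\e^{-2n}+(r^3+2)\e^{-c_0P}\le CQ.$$
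The assertion follows from $1-x\ge\e^{-2x}$ for $0\le x\le1/2$.
\end{proof}

\begin{lem}\label{LV} Let $K_1\ge1$ and $\alpha\in(0,1)$. The following holds for small $\vv$,
uniformly in $\br$ and in $L,N\ge1$. Let $t_1,\dots,t_N$ have mutual distances at least
$\theta_0Lr$. For each $i$, let $\mathcal A_i$ be a family of connected sets of size at least $L$.
Suppose that it has at most $K_1^n$ members of size $n$, all contained in
$[t_i-K_1nr,t_i+K_1nr]$. Then
$$\P(\text{every }\mathcal A_i\text{ has a dense member})\le\alpha^{LN}.$$
\end{lem}

\begin{proof} Choose dense sets $A_i\in\mathcal A_i$, of sizes $n_i$. By Vitali's covering lemma,
there is a set $F$ of indices such that the intervals $[t_i-K_1n_ir,t_i+K_1n_ir]$, $i\in F$, are
disjoint and their triples cover all the $t_l$. As $n_i\ge L$, the $i$-th triple contains at most
$K_2n_i/L$ of these points, where $K_2=1+6K_1/\theta_0$. Hence $\sum_{i\in F}n_i\ge LN/K_2$.

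The sets $A_i$, $i\in F$, are disjoint, so at least $1/16$ of their union is marked. The proof of
\eqref{PD} applies to this union. Summing over $F$ and over the sets, we bound the probability by
$$(K_1x_\vv)^{LN/(2K_2)}\Big(1+\sum_{n\ge1}(K_1x_\vv)^{n/2}\Big)^N,$$
which is at most $\alpha^{LN}$ for small $\vv$.
\end{proof}

Now let $X,Y$ be two solutions of \eqref{E} with the same noise, and put $U=|X-Y|$. By \eqref{MF},
$U(t)\le4$ for $t\ge r$. For $t\ge(2n+1)r$, let $G(t,n)$ be the event that every time in
$[t-2nr,t]$ which is low for $X$ or for $Y$ lies in a covered cell.

\begin{lem}\label{LC} For small $\vv$,
$$\E\big[U(t)1_{G(t,n)}\big]\le4^{1-n}+6\e^{-r}
+\eta\sum_{i=0}^{n-1}4^{-i}\sup_{s\in[t-2(i+1)r,t]}\E U(s).$$
The last term can be omitted if $\psi=0$.
\end{lem}

\begin{proof} Put $A(s)=\eta+\|g'\|_\infty1_{\{\lfloor s\rfloor\text{ is covered}\}}$. On $G(t,n)$,
condition $(H1)$ gives $|g(X(s))-g(Y(s))|\le A(s)U(s)$ for $s\in[t-2nr,t]$. So for
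$s\in[t-2(n-1)r,t]$, \eqref{MF} with $a=s-r$ and $(H2)$ yield
$$U(s)\le4\e^{-r}+\eta\sup_{[s-2r,s]}\E U+\sum_jp_j\int_0^r\e^{-u}(AU)(s-u-r_j)\,\d u.$$
We iterate this $n$ times, starting at $t$, and then use $U\le4$. The result is a sum of integrals,
with respect to deterministic sub-probability measures, of products $A(s_1)\cdots A(s_i)$.
Consecutive times in these products differ by at least $\theta_0r$ and at most $2r$.

Apply Lemma \ref{LV} with $L=1$ to the connected sets containing the cells $\lfloor s_l\rfloor$. Any
$N$ of these cells are all covered with probability at most $\alpha^N$. Expanding the product gives
$$\E[A(s_1)\cdots A(s_i)]\le(\eta+\alpha\|g'\|_\infty)^i\le4^{-i}$$
for small $\alpha$, since $\eta\le1/8$. The assertion follows.
\end{proof}

To pass to total variation we use the coupling by change of measure behind
\cite[Theorem 2.2]{HRW}, in a form whose constant does not depend on $r$.

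\begin{lem}\label{LE} For $t\ge0$,
$$\|\L_{X_{t+r+1}}-\L_{Y_{t+r+1}}\|_{var}\le\E\big[1\wedge C\Gamma(t)^{1/2}\big],$$
where
$$\Gamma(t):=U(t)^2+\int_{t-r}^tU(s)^2\,\d s+\int_t^{t+r+1}|\psi(\L_{X_s})-\psi(\L_{Y_s})|^2\,\d s.$$
\end{lem}

\begin{proof} Condition on the past up to time $t$, and regard $\psi(\L_{X_s})$ and $\psi(\L_{Y_s})$ as
given functions of $s$. Let $y=Y-X$ on $[t-r,t]$, and $y(s)=y(t)(1+t-s)^+$ for $s\ge t$. The process
$\tilde Y=X+y$ has $\tilde Y_t=Y_t$ and $\tilde Y_{t+r+1}=X_{t+r+1}$. It solves the equation for $Y$ with
$\d W$ replaced by $\d W+\vv^{-1}v\,\d s$, where
$$v(s)=y'(s)+y(s)+\sum_jp_j\big\{g(X(s-r_j))-g(\tilde Y(s-r_j))\big\}+\psi(\L_{X_s})-\psi(\L_{Y_s}).$$
We have $\int_t^{t+r+1}v(s)^2\,\d s\le C\Gamma(t)$. By Girsanov's theorem, the relative entropy of the two
conditional laws at time $t+r+1$ is at most $C\vv^{-2}\Gamma(t)$. Apply Pinsker's inequality and take
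expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU}] (1) With $\rho$ from Lemma \ref{LA}, put
$$n=\lceil3\log r\rceil,\qquad L=\lceil(C_1+1)Q\rceil+3,\qquad N=\lceil40\rho^{-1}\log r\rceil,$$
and
$$T_0=N\lceil4KLr\rceil+(2n+K+2)r\le\e^{CQ}r\log r.$$
For $t\ge T_0$, consider the times
$$t_i=\lfloor t-2nr\rfloor-i\lceil4KLr\rceil,\qquad1\le i\le N.$$
Fix a cell $m$ meeting $[t-2nr,t]$, and take $y_0=\Phi(0,m)$. Then every time $s\in I_m$ has the lift
$(0,s)$ in column $0$.

Call $t_i$ \emph{promising} if it is seeded and is not spoiled by any set of size less than $L$. This
event depends only on the increments of $W$ within distance $2KLr$ of $t_i$. So these $N$ events are
independent, and each has probability at least $\rho$. By Chernoff's bound, at least
$N_1=\lceil\rho N/2\rceil$ of them occur, except with probability $\e^{-\rho N/8}\le r^{-5}$.

Let $\mathcal A_i$ be the family of connected sets $A$ with $|A|\ge L$ which meet $S_{2|A|}(t_i)$. Since
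$L\ge Q$, it has at most $2C_0l^2\Delta^{2l}$ members of size $l$. So Lemma \ref{LV} applies with
$\alpha=\e^{-1}$ and with $K_1$ independent of $Q$ and $\vv$. The probability that at least $N_1$ of the
$t_i$ are spoiled by sets of size at least $L$ is therefore at most
$$\binom N{N_1}\e^{-LN_1}\le\big(2\e\rho^{-1}\e^{-L}\big)^{N_1}\le\e^{-N_1}\le r^{-5}.$$
Thus some $t_i$ is seeded and not spoiled, except with probability $2r^{-5}$.

If $Q\le cP$ with $c$ small, \eqref{RG} shows that $[t-T_0,t]$ is regular except with probability $r^{-3}$.
We apply Lemma \ref{LS} with $i_0=0$, and sum over the at most $2nr+2$ cells $m$. This gives
$$\P(G(t,n)^c)\le2r^{-3},\qquad t\ge T_0.$$

Let $u_l=\sup_{t\ge T_0+2lr}\E U(t)$ for $l\ge0$, and $u_l=4$ for $l<0$. By Lemma \ref{LC},
$$u_l\le Cr^{-3}+\eta\sum_{i\ge0}4^{-i}u_{l-i-1},\qquad l\ge0.$$
Since $\eta\le1/8$, induction gives $u_l\le2Cr^{-3}+4\cdot2^{-l}$. By $(H2)$ and $U\le4$, we conclude that
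$\E\Gamma(t)\le Cr^{-2}$ for all $t\ge T_0+Cr\log r$. Lemma \ref{LE} now proves (1).

(2) Take $y_0=0$, $t_0=\lceil(K+1)r\rceil$, $T=r^3/2$ and $n=\lceil r\rceil$. Since $d=1$ and
$\Phi(\Lambda_J)=P\Z$, every time has a lift in some column $|i|\le P\le2r$. Let $\Omega_0$ be the event that
$t_0$ is seeded and not spoiled and that $[0,T]$ is regular. As $\rho\ge\exp(-C_1r^{2/3})$, Lemmas \ref{LA}
and \ref{LN} give $\P(\Omega_0)\ge\rho/2$.

By Lemma \ref{LS}, $\Omega_0\subset G(t,n)$ for all $t\in[T-r,T]$. So Lemma \ref{LC} gives
$\E[\Gamma(T)1_{\Omega_0}]\le Cr\e^{-r}$. For $\psi=0$ the segment process is Markov, and the total variation
distance between two solutions is nonincreasing. Hence Lemma \ref{LE} yields
$$\|P^*_{r^3}\delta_\xi-P^*_{r^3}\delta_\zeta\|_{var}\le1-\frac\rho2+C(r\e^{-r})^{1/2}\le1-\frac\rho4,
\qquad|\xi(0)|,|\zeta(0)|\le\e^{r/2}.$$
Couple two solutions maximally at the successive multiples of $r^3$. By \eqref{MF}, at each such time the
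probability that one of them exceeds $\e^{r/2}$ in absolute value is at most $\exp(-\e^{r/2})$. After
$l=\lceil8/\rho\rceil$ steps, the probability that they have not met is at most
$\e^{-2}+l\exp(-\e^{r/2})\le1/4$. This proves (2).
\end{proof}

\section{Half-space depth and construction of frames}

It remains to construct frames and to justify the values of $\delta_p$ quoted in Section 2. We identify a
linear functional $\ell$ on $\R^k\times\R$ with its coefficient vector $(\ell_1,\dots,\ell_k,\ell_s)$.

\begin{lem}\label{LD} If $a=(x,s)\in H$ and $\delta(a)>0$, then $s\ge0$ and $x_j\ge0$ for all $j$. We have
$\delta_p\le\max_jp_j$. Moreover, $\delta_p=1/2$ for $k=1$, $\delta_p<1/2$ for $k\ge2$, and
$\delta_{(1/2,1/2)}=\sqrt2-1$.
\end{lem}

\begin{proof} The number $\delta(a)$ is the infimum of the masses of the closed half-spaces of $H$ with $a$ on
the boundary. The first two assertions follow by taking half-spaces defined by one coordinate. For $k=1$, the
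maximum $1/2$ is attained at the median $s=\log2$.

For $\alpha\in\R^k$ with $x\cdot\alpha=s$, the functionals $\pm(-\alpha,1)$ vanish at $a$. They give
\begin{equation}\label{GA}
\delta(a)\le\min\{F(\alpha),1-F(\alpha)\},\qquad F(\alpha):=\sum_jp_j\min\{1,\e^{-\alpha_j}\}.
\end{equation}
If $\delta(a)\ge1/2$, then $F=1/2$ on the hyperplane $x\cdot\alpha=s$. Taking $\alpha=(s,\dots,s)$ gives
$s=\log2$. For $k\ge2$ this is impossible, since $F$ is strictly convex near that point. The function $\delta$
is upper semicontinuous and vanishes at infinity, so its supremum is attained. Hence $\delta_p<1/2$.

Let $p=(1/2,1/2)$ and $d_0=\sqrt2-1$, so that $(1-d_0^2)/2=d_0$. Suppose that $\delta(a)>d_0$, with $x_2\ge1/2$
say. Then $\alpha=(s,s)$ gives $\e^{-s}>d_0$. The choice $\alpha=(0,s/x_2)$ gives
$\delta(a)\le(1-\e^{-2s})/2<d_0$, a contradiction. Conversely, let $a=(1/2,1/2,-\log d_0)$. On the line
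$\alpha_1+\alpha_2=-2\log d_0$ we have $d_0\le F(\alpha)\le(1+d_0^2)/2=1-d_0$. The functionals with $\ell_s=0$
and $\ell(a)=0$ give mass at least $1/2$. Thus $\delta(a)=d_0$.
\end{proof}

\begin{prp}\label{PF} Let $h\in[0,1)$. In each of the following cases there are constants $\kappa,M,c,C$,
depending only on $p,h,\theta_0$, such that for large $r$ the delays have a $(\kappa,M)$-frame with the stated
properties.
\begin{enumerate}
\item[$(1)$] If $\vartheta<\delta_p$: $Q\le C$ and $P\ge cr^{1/k}$.
\item[$(2)$] If $h>0$ and all $r_j$ are integer multiples of $r/q$ with $q\le r^{1/3}$: $Q\le Cq$ and
$P\ge cr/q$.
\item[$(3)$] If $k=2$ and $\vartheta<\min\{p_1,p_2\}$: $d=1$, $\Phi(\Lambda_J)=P\Z$, $Q\le CD(\br)$ and
$cr/D(\br)\le P\le2r$.
\end{enumerate}
\end{prp}

\begin{proof} (1) Choose $a=(x,s)\in H$ with $\delta(a)>\vartheta$, and let $J=\{j:x_j>0\}$. By Lemma \ref{LD},
$a\in\R^J\times\R$ and $\pi a\ge\theta_0r$. Let $\ell\ne0$ be a functional on $\R^J\times\R$ with $\ell(a)=0$.
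Extending it by coefficients $\ell_j\to-\infty$ for $j\notin J$, we see that
$$\gamma(\G_J\cap\{\ell\ge0\})\ge\delta(a).$$
The same bound holds with $\{\ell>0\}$. Indeed, if $\ell_s\ne0$, then $\{\ell=0\}$ is a null set. If $\ell_s=0$,
then some $\ell_j$ is positive. We can make the zero coefficients $\ell_i$, $i\in J$, negative and increase
$\ell_j$ so that the new functional $\ell'$ still vanishes at $a$. Then $\{\ell'\ge0\}=\{\ell>0\}$ on the
support of $\gamma$ in $\G_J$.

Let $\Phi$ be the orthogonal projection of $\R^J\times\R$ onto $a^\perp\cong\R^d$, where $d=|J|$. By Fatou's
lemma, for each integer $l\ge2$ the set of unit vectors $y\in a^\perp$ with
$$\gamma\{w\in\G_J:\ |w|\le l,\ \<y,w\>>1/l\}>\vartheta+1/l$$
is open. These sets increase with $l$ and cover the unit sphere. So (F1) holds by compactness.

The lattice $\Lambda_J$ has the basis $(e_j,-r_j)$, $j\in J$. Its projection $\Phi(\Lambda_J)$ is a lattice of
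covolume $\pi a/|a|\ge cr$. By Minkowski's theorem, the dual lattice contains a vector $y\ne0$ with
$|y|\le Cr^{-1/d}$. Taking the first coordinate axis of $a^\perp$ along $y$, we get (F2) with
$P=1/|y|\ge cr^{1/k}$.

Finally, let $|\Phi w|\le2$ and $|\pi w|\le r$, and write $w=\Phi w+\lambda a$. Then
$|\lambda|\pi a\le r+|\pi\Phi w|\le Cr$, so $|w|\le C$. Thus the lifts occurring in (F3) form a subset of $\G_J$
of bounded diameter. Its image under $\pi$ meets a bounded number of cells.

Before treating (2) and (3), we check (F3) for $d=1$. Let $J=\{1,\dots,k\}$, and let $\Phi=\ell$ be a unit
functional with $\{0\}\ne\ell(\Lambda_J)\subset P\Z$ and $2\le P\le2r$. Some $\ell_j-\ell_sr_j$ is a nonzero
multiple of $P$, so $|\ell_s|\ge P/(2r)$. Moreover, $\ell(z)-\ell_s\pi z\in P\Z$ for $z\in\G_J$. So the set in
(F3) is contained in at most $2+r|\ell_s|/P$ intervals of length $2/|\ell_s|$. Each of them meets at most
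$4/|\ell_s|$ cells. Hence (F3) holds with
\begin{equation}\label{QP}
Q=20r/P.
\end{equation}

(2) Define $\lambda\in[\log2,\theta_0^{-1}\log2]$ by $\sum_jp_j\e^{-\lambda r_j/r}=1/2$, and let
$\ell(x,s)=s-\lambda\,x\cdot\br/r$. Then $1\le\|\ell\|\le C$. Under $\gamma$, the variable $\ell$ has median $0$
and a density bounded by $1$. Since $\vartheta<1/2$, the map $\Phi=\ell/\|\ell\|$ satisfies (F1) with $\kappa,M$
independent of $\br$. Also $\ell(n,-n\cdot\br)=-(1+\lambda/r)\,n\cdot\br$. So (F2) holds with
$P=(r+\lambda)/(q\|\ell\|)$, and \eqref{QP} completes the proof.

(3) Let $n$ attain the minimum in the definition of $D(\br)$, and put $\lambda=(n,-n\cdot\br)$. This is a primitive
vector of $\Lambda=\Lambda_{\{1,2\}}$, and $1\le|\lambda|\le D(\br)\le C\sqrt r$. By \eqref{CD}, for large $r$
the vector $\lambda/|\lambda|$ lies in the compact set
$$\mathcal K=\{(x,s):\ |(x,s)|=1,\ x_1x_2\le0,\ \theta_0|x_1|\le2|x_2|,\ \theta_0|x_2|\le2|x_1|\}.$$
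We claim that each $(x,s)\in\mathcal K$ is annihilated by a unit functional $\ell$ with
$\gamma(\ell>0)>\vartheta$ and $\gamma(\ell<0)>\vartheta$. If $x=0$, take $\ell=(1,-1,0)/\sqrt2$; the two masses
are $p_1$ and $p_2$. Otherwise $x_1x_2<0$. Then every unit functional annihilating $(x,s)$ has $\ell_s\ne0$ or
$\ell_1\ell_2>0$, so that $\gamma(\ell=0)=0$. On the circle of these functionals, $\gamma(\ell>0)$ is therefore
continuous, and its values at $\ell$ and $-\ell$ add up to $1$. So it equals $1/2>\vartheta$ somewhere. This proves
the claim.

For $l\ge2$, let $O_l$ be the open set of unit functionals satisfying
$$\gamma\{w:\ |w|\le l,\ \pm\ell(w)>1/l\}>\vartheta+1/l$$
for both signs. The sets of unit vectors annihilated by some element of $O_l$ are open, increase with $l$, and
cover $\mathcal K$. By compactness there are $\kappa,M$, independent of $\br$, and a unit functional $\Phi=\ell$
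which satisfies (F1) and $\ell(\lambda)=0$.

Complete $\lambda$ to a basis $\lambda,\lambda'$ of $\Lambda$. Then $\ell(\Lambda)=P\Z$ with $P=|\ell(\lambda')|$,
and $\lambda\times\lambda'=\pm v$, where $v=(r_1,r_2,1)$. The identity
$\ell\times(\lambda\times\lambda')=\ell(\lambda')\lambda$ gives
$$P|\lambda|=|\ell\times v|\le2r.$$
For a lower bound, write $\ell=\alpha v+\ell^\perp$ with $\ell^\perp\perp v$. Changing the sign of $\ell$, we may
assume $\alpha\ge0$. By (F1), the support of $\gamma$ contains a point $w$ with $|w|\le M$ and $\ell(w)\le-\kappa$.
Since $v\cdot w>0$, we get $|\ell^\perp|\ge\kappa/M$. Thus $P|\lambda|\ge\kappa r/M$, so $P\ge cr/D(\br)$.
Now \eqref{QP} gives $Q\le CD(\br)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLM} F. T. Arecchi, G. Giacomelli, A. Lapucci, R. Meucci, \emph{Two-dimensional representation of a
delayed dynamical system,} Phys. Rev. A 45 (1992), R4225.

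\bibitem{BG} C. H. Bennett, G. Grinstein, \emph{Role of irreversibility in stabilizing complex and nonergodic
behavior in locally interacting discrete systems,} Phys. Rev. Lett. 55 (1985), 657--660.

\bibitem{BeS} P. Berman, J. Simon, \emph{Investigations of fault-tolerant networks of computers,} Proc. 20th ACM
Symposium on Theory of Computing (1988), 66--77.

\bibitem{BS} O. Butkovsky, M. Scheutzow, \emph{Invariant measures for stochastic functional differential
equations,} Electron. J. Probab. 22 (2017), no. 98.

\bibitem{DHK} S. R. Dahmen, H. Hinrichsen, W. Kinzel, \emph{Space representation of stochastic processes with
delay,} arXiv:cond-mat/0703582.

\bibitem{EHKK} A. Englert, S. Heiligenthal, W. Kinzel, I. Kanter, \emph{Synchronization of chaotic networks with
time-delayed couplings: an analytic study,} arXiv:1101.3956.

\bibitem{FGMG} M. Faggian, F. Ginelli, F. Marino, G. Giacomelli, \emph{Evidence of a critical phase transition in
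a purely temporal dynamics with long-delayed feedback,} arXiv:1707.08327.

\bibitem{Gacs} P. G\'acs, \emph{A new version of Toom's proof,} Technical Report, Boston University, 1995.

\bibitem{GP} G. Giacomelli, A. Politi, \emph{Relationship between delayed and spatially extended dynamical
systems,} Phys. Rev. Lett. 76 (1996), 2686--2689.

\bibitem{GG} J. Gravner, D. Griffeath, \emph{Threshold growth dynamics,} Trans. Amer. Math. Soc. 340 (1993),
837--870.

\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris'
theorem with applications to stochastic delay equations,} Probab. Theory Related Fields 149 (2011), 223--259.

\bibitem{HRW} X. Huang, M. R\"ockner, F.-Y. Wang, \emph{Nonlinear Fokker--Planck equations for probability
measures on path space and path-distribution dependent SDEs,} Discrete Contin. Dyn. Syst. 39 (2019), 3017--3035.

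\bibitem{Pitt} L. D. Pitt, \emph{Positively correlated normal variables are associated,} Ann. Probab. 10 (1982),
496--499.

\bibitem{Sch} M. Scheutzow, \emph{Qualitative behaviour of stochastic delay equations with a bounded memory,}
Stochastics 12 (1984), 41--80.

\bibitem{SST} J. M. Swart, R. Szab\'o, C. Toninelli, \emph{Peierls bounds from Toom contours,} arXiv:2202.10999.

\bibitem{Toom} A. L. Toom, \emph{Stable and attractive trajectories in multicomponent systems,} in: Multicomponent
Random Systems, Adv. Probab. Related Topics 6, Dekker, 1980, 549--575.

\bibitem{Tukey} J. W. Tukey, \emph{Mathematics and the picturing of data,} Proc. International Congress of
Mathematicians (Vancouver, 1974), Vol. 2, 523--531.

\bibitem{YG} S. Yanchuk, G. Giacomelli, \emph{Spatio-temporal phenomena in complex systems with time delays,}
J. Phys. A 50 (2017), 103001.

\end{thebibliography}
\end{document}
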